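\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks,colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Lt}{Lt}
\DeclareMathOperator{\Con}{Con}

\begin{document}

\title{Equivalenced substructure lattices and initial segments of the Rudin--Keisler order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We settle a problem left open by Schmerl [2008] by determining which finite lattices with an equivalence relation arise as the elementary submodels of a model of Peano arithmetic under inclusion and isomorphism. They are exactly the reasonable ones. Schmerl had proved this for distributive lattices. Assuming the continuum hypothesis, we prove a parallel theorem for ultrafilters. It follows that a finite partial order is that of the nonprincipal Rudin--Keisler predecessors of some P-point if and only if it has a least and a greatest element. Both results rest on a canonical Ramsey theorem for representations of a lattice by lower semilattices. Its proof adapts the homogeneity interpolants used by Shore and Kjos-Hanssen to construct initial segments of the hyperdegrees.
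\end{abstract}
\newpage
\tableofcontents

\section{Introduction}

If $\M\preceq\N$ are models of Peano arithmetic (PA), the models $\K$ with $\M\preceq\K\preceq\N$ form a lattice $\Lt(\N/\M)$ under inclusion. When $\M$ is the prime submodel of $\N$, this is the lattice $\Lt(\N)$ of all elementary submodels. The first question about these lattices is which ones occur. Gaifman [1976] realized all power set algebras, and Paris [1972] and Mills [1979] determined the distributive ones. Paris [1977] and Wilkie [1977] found nondistributive examples. Schmerl [1986] introduced a general method based on canonical partition properties of representations, and carried it much further in [1993] and [2010]. Abdul-Quader and Kossak [2024] survey the subject.

The lattice does not record which of the submodels are isomorphic. To study this finer question one uses the \emph{equivalenced lattice} $\Lt^+(\N/\M)$, which is $\Lt(\N/\M)$ together with the relation of being isomorphic by a map fixing $\M$ pointwise. For prime $\M$ the relation is ordinary isomorphism and we write $\Lt^+(\N)$. Not every equivalence relation is possible. The name of the following condition is taken from Schmerl [2008]. In any partial order we write $\dn x$ for the principal ideal $\{u\mid u\le x\}$.

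\begin{definition}\label{reasonable}
Let $E$ be an equivalence relation on a finite lattice $\LL$. The pair $(\LL,E)$ is \emph{reasonable} if there is a linear order $\lhd$ on $\LL$ such that, whenever $xEy$, there is a lattice isomorphism $j:\dn x\to\dn y$ that preserves $\lhd$ and satisfies $uEj(u)$ for all $u\le x$.
\end{definition}

The necessity of this condition is known, and the argument is short.

\begin{proposition}\label{necessary}
If $\Lt(\N/\M)$ is finite then $\Lt^+(\N/\M)$ is reasonable.
\end{proposition}

\begin{proof}
Write $\M(a)$ for the Skolem closure of $\M\cup\{a\}$. We use the lemma of Ehrenfeucht [1973]: if $b\in\M(a)$ has the same type as $a$ over $\M$, then $b=a$.

By finiteness and pairing, every $\K$ in the lattice has the form $\M(a_\K)$. Choose the generators so that isomorphic models have generators of the same type over $\M$. Put $\K\lhd\K'$ if $a_\K<a_{\K'}$. Suppose $j:\K\to\K'$ is an isomorphism over $\M$ and $\M\preceq\K_0\preceq\K$. Then $j(a_{\K_0})$ lies in $j[\K_0]$ and has the type of $a_{j[\K_0]}$, so the two elements are equal. Hence $\K_0\mapsto j[\K_0]$ preserves $\lhd$.
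\end{proof}

Schmerl [2008] proved that every reasonable $(\LL,E)$ with $\LL$ finite and distributive is realized by a cofinal extension of any nonstandard prime model. He put forward the nondistributive case as the next goal. We show that reasonableness is always sufficient.

\begin{theorem}\label{main}
Let $(\LL,E)$ be finite and reasonable. Every countable nonstandard model $\M$ of PA has a cofinal elementary extension $\N$ with $\Lt^+(\N/\M)\cong(\LL,E)$.
\end{theorem}

No hypothesis on the bare lattice $\LL$ is needed (compare Problem 1 of Abdul-Quader and Kossak [2024]), but our concern is with prescribing $E$. Taking $\M$ to be prime gives the classification.

\begin{corollary}
A finite equivalenced lattice is isomorphic to $\Lt^+(\N)$ for some model $\N$ of PA if and only if it is reasonable.
\end{corollary}

The same issue arises for ultrafilters on countable sets. The Rudin--Keisler order is given by $\mathcal{V}\le_{RK}\U$ if $\mathcal{V}=f(\U)$ for some function $f$. We view it as a partial order on the isomorphism classes of nonprincipal ultrafilters. A nonprincipal $\U$ is a \emph{P-point} if every function on its underlying set is constant or finite-to-one on some set in $\U$. Various initial segments of this order have been constructed, under the continuum hypothesis (CH) or by forcing. They include $\omega_1$ (Blass [1981]), reversed countable successor ordinals (Laflamme [1989]) and orders derived from Fra\"{\i}ss\'e classes (Dobrinen, Mijares and Trujillo [2017]). As far as we know, the finite possibilities had not been determined, even below P-points.

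Consider the functions that are not constant on any set in $\U$. Put $f\le g$ if, for some $h$, we have $f=h\circ g$ on a set in $\U$. The resulting partial order is that of the \emph{constellations} of $\U$. Let $\Con^+(\U)$ be this order together with the equivalence relation $f(\U)\cong g(\U)$.

\begin{theorem}[CH]\label{ultra}
For every finite reasonable $(\LL,E)$ there is a P-point $\U$ with $\Con^+(\U)\cong(\LL,E)$.
\end{theorem}

Order the set $\LL/E$ of classes by putting $[x]\le[y]$ if $xEu$ for some $u\le y$. For $\U$ as in Theorem \ref{ultra}, this quotient is the Rudin--Keisler order on the ultrafilters $\le_{RK}\U$. Control of $E$ lets us reach partial orders that are not lattices.

\begin{lemma}\label{poset}
Every finite partial order $Q$ with $0$ and $1$ is isomorphic to $\LL/E$ for some finite reasonable $(\LL,E)$.
\end{lemma}

\begin{proof}
We may assume $0\ne1$. Take the strictly decreasing sequences from $Q-\{0\}$ that begin with $1$. Put $\sigma\le\tau$ if $\sigma$ extends $\tau$, and add a least element. The result is a lattice $\LL$. Let $\sigma E\tau$ if $\sigma$ and $\tau$ have the same last entry, with the least element in a class by itself. Let $\lhd$ be a lexicographic order with the least element placed first. If $\sigma E\tau$, the map $\sigma^\frown\rho\mapsto\tau^\frown\rho$ gives the isomorphism required by Definition \ref{reasonable}. Finally, $\sigma$ has an extension ending in a given $q\neq0$ if and only if $q$ is at most the last entry of $\sigma$.
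\end{proof}

\begin{corollary}[CH]\label{rk}
A finite partial order is isomorphic to the Rudin--Keisler order on $\{\mathcal{V}\mid\mathcal{V}\le_{RK}\U\}$ for some P-point $\U$ if and only if it has a least and a greatest element. In particular, every finite partial order with a least element is isomorphic to an initial segment of the Rudin--Keisler order.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem \ref{ultra} and Lemma \ref{poset}. For the last assertion, first add a greatest element.

For necessity it is enough that any two nonprincipal images $f(\U)$ and $g(\U)$ of a P-point have a common nonprincipal image. This is due to Blass [1972], and we recall the reason. We may assume that $f$ and $g$ are finite-to-one. Divide their domain into finite layers, indexed by $\omega$, so that every fiber of $f$ or $g$ lies within two consecutive layers. Either the even layers or the odd layers form a set in $\U$. On that set the number of the layer factors through both $f$ and $g$.
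\end{proof}

In the same way, Theorem \ref{main} shows that every finite partial order with $0$ and $1$ is the order, under elementary embeddability, of the isomorphism types of elementary submodels of some model of PA.

Our method comes from the construction of initial segments of the hyperdegrees by Shore and Kjos-Hanssen [2010]. They build a representation of a lattice that contains homogeneity interpolants, in the tradition of Lerman [1971], and they do so while keeping track of its lower semilattices. Given a reduction, they show that the lattice elements modulo which it does not split are closed under meet, and the least such element is its degree. The interpolants for one finite part of the representation are only required to exist in the next. This matters, since some finite lattices are not congruence lattices of finite algebras (OpenAI [2026]).

Their representations cannot be used as they stand. In them, as in the usual representations by equivalence relations, the values taken at two lattice elements $x$ and $y$ are never compared. To make two submodels isomorphic, we need their generators to satisfy the same formulas, so the value of one point at $x$ must be allowed to be the value of another at $y$. We therefore let the representation itself be a lower semilattice in which such identifications occur. Shore and Kjos-Hanssen use alternating interpolants, in which consecutive homomorphisms agree at the same argument. This is the form that adapts to our setting, because it leaves the common part of the two given points in place. We combine it with a Ramsey theorem for single points, proved by the partite method of Ne\v{s}et\v{r}il and R\"odl [1987].

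In \S\ref{defs} we define the representations and the forcing conditions and state the representation theorem. The lemmas needed to build generic sequences are in \S\ref{dense}. We deduce Theorems \ref{main} and \ref{ultra} in \S\ref{verify} and prove the representation theorem in \S\ref{repsec}. Some remaining problems are collected in \S\ref{quest}.

\section{Complexes and the notions of forcing}\label{defs}

Fix a finite reasonable $(\LL,E)$ and an order $\lhd$ as in Definition \ref{reasonable}. We may assume that $0$ comes first in $\lhd$. We call the classes of $E$ \emph{sorts}. Elements of the same sort have principal ideals of the same size, so $1$ is the only element of its sort. We abbreviate ``lower semilattice'' to \emph{lsl}.

\begin{definition}\label{complex}
An \emph{$\LL$-complex} is a finite lsl $X$, with a sort assigned to each element and with a linear order $\lhd$, that has the following property. If $s\in X$ and $x\in\LL$ have the same sort, there is an order isomorphism from $\dn x$ onto $\dn s$ that preserves sorts and $\lhd$.

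A \emph{subcomplex} is a nonempty downward closed subset. An \emph{embedding} is an order isomorphism onto a subcomplex that preserves sorts and preserves $\lhd$ within each principal ideal. Its range is called a \emph{copy}.
\end{definition}

The isomorphism from $\dn x$ to $\dn s$ is unique, since it preserves a finite linear order.

\begin{notation}
The \emph{points} of an $\LL$-complex are its elements of the same sort as $1$. If $p$ is a point, $x\mapsto p(x)$ denotes the isomorphism from $\LL$ onto $\dn p$. For points $p$ and $q$ we write $p\equiv_xq$ if $p(x)=q(x)$.
\end{notation}

By uniqueness, $p\equiv_yq$ implies $p\equiv_xq$ for $x\le y$, and embeddings commute with the maps $p\mapsto p(x)$. The new feature is that we may have $p(x)=q(y)$ for distinct $x$ and $y$ of the same sort. For example, let $\LL$ be the five element modular nondistributive lattice, with its three atoms equivalent. Then an $\LL$-complex is essentially an ordered partial Steiner triple system, whose triples are the points.

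We will often paste complexes together along isomorphic subcomplexes. The next lemma says when the result is a complex.

\begin{lemma}[Gluing]\label{glue}
Suppose a finite partial order $X$ is the union of downward closed sets $X_i$, each of which is an $\LL$-complex, and that sorts agree on overlaps. Suppose also that
\begin{enumerate}
\item $X_i\cap X_j$ is a principal ideal whenever $i\ne j$, and
\item there is a map $\varphi$ from $X$ into a linear order that is strictly $\lhd$-increasing on each principal ideal of each $X_i$.
\end{enumerate}
Then $X$ can be linearly ordered so that it is an $\LL$-complex and the inclusions of the $X_i$ are embeddings.
\end{lemma}

\begin{proof}
If $s\in X_i$, $t\in X_j$ and $X_i\cap X_j=\dn e$, then $s\wedge e$ and $t\wedge e$ both lie in $X_i$. Their meet there is the greatest lower bound of $s$ and $t$ in $X$. Order $X$ according to $\varphi$, breaking ties arbitrarily.
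\end{proof}

In particular, let $s\in X$ and $t\in Y$ have the same sort. Identifying $\dn s$ with $\dn t$ in the disjoint union of $X$ and $Y$ gives a complex $X\oplus_{s,t}Y$. For $\varphi$, take increasing maps of $X$ and $Y$ into $\mathbb{Q}$ that agree on the overlap. When $s$ and $t$ are the least elements we speak of the \emph{sum} of $X$ and $Y$.

\begin{definition}\label{canonical}
Let $f$, $g$ and $c$ be functions defined on a complex $X$, with $c$ taking values in $\{0,1\}$. We say that $X$ is \emph{canonical} for $(f,g,c)$ if the following hold.
\begin{enumerate}
\item There is a $z\in\LL$ such that $f(p)=f(q)\Leftrightarrow p\equiv_zq$ for all points $p,q\in X$.
\item If $s,t\in X$ have the same sort then $c(s)=c(t)$.
\item If $s\in X$ and $g(s)\in X$ then $g(s)\le s$.
\end{enumerate}
\end{definition}

The first clause will determine the lattice, the second will supply the isomorphisms we want, and the third will exclude all others. The following theorem is proved in \S\ref{repsec}.

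\medskip\noindent\textbf{Theorem \ref{repthm}.} \emph{For every $\LL$-complex $S$ there is an $\LL$-complex $T$ such that, for all functions $f$ and $g$ on $T$ and all $c:T\to\{0,1\}$, some copy of $S$ in $T$ is canonical for $(f,g,c)$.}\medskip

There are two notions of forcing, one for each of our main theorems.

\begin{definition}
Let $\M$ be a nonstandard model of PA. An \emph{$\M$-condition} is an $\LL$-complex in the sense of $\M$, coded by an element of $\M$, in which every standard $\LL$-complex can be embedded. One $\M$-condition extends another if it is a subcomplex of it.
\end{definition}

\begin{definition}
Fix pairwise disjoint $\LL$-complexes $T_n$ such that every $\LL$-complex with at most $n$ elements embeds in $T_n$, and let $D=\bigcup_nT_n$. A \emph{$D$-condition} is a set $X\subseteq D$ such that each $X\cap T_n$ is empty or a subcomplex of $T_n$, and every $\LL$-complex embeds in infinitely many of the $X\cap T_n$. We order $D$-conditions by inclusion modulo finite sets, $\subseteq^*$.
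\end{definition}

\section{The density and fusion lemmas}\label{dense}

Let $S_n$ be the sum of $\LL$ and of one $\LL$-complex of each isomorphism type with at most $n$ elements. In what follows, ``definable'' allows parameters from $\M$.

\begin{lemma}\label{overspill}
There is an $\M$-condition. If $X$ is an $\M$-condition and $f$, $g$ and $c$ are definable in $\M$, with $c$ two-valued, then some extension of $X$ is canonical for $(f,g,c)$.
\end{lemma}

\begin{proof}
For each standard $n$, $\M$ satisfies that there is a complex in which all complexes with at most $n$ elements embed. By overspill this holds for some nonstandard $n$, which gives a condition.

For the second assertion, let $\psi(n)$ say that $X$ has a subcomplex which is canonical for $(f,g,c)$ and in which all complexes with at most $n$ elements embed. Suppose $n$ is standard, and let $T$ be given by Theorem \ref{repthm} for $S_n$. Then $X$ contains a copy of $T$. Applying the theorem outside $\M$ to this copy, we obtain a canonical copy of $S_n$ in $X$. It is finite and so is coded in $\M$. Thus $\M\models\psi(n)$. By overspill $\psi(n)$ holds for some nonstandard $n$, and a witness is the required condition.
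\end{proof}

\begin{lemma}[Fusion]\label{fusion}
Every $\subseteq^*$-decreasing sequence of $D$-conditions of countable length has a lower bound.
\end{lemma}

\begin{proof}
It suffices to consider a sequence $X^0,X^1,\ldots$ of type $\omega$. Choose $n_0<n_1<\cdots$ so that $X^j\cap T_{n_j}$ contains a copy of $S_j$ and is included in $X^i$ for every $i\le j$. The union of the sets $X^j\cap T_{n_j}$ is a lower bound.
\end{proof}

The clauses of Definition \ref{canonical} also make sense for a $D$-condition. Note that there $p\equiv_0q$ means that $p$ and $q$ lie in the same $T_n$.

\begin{lemma}\label{blocks}
Let $X$ be a $D$-condition, $f:D\to\omega$, $g$ a permutation of $D$ and $c:D\to\{0,1\}$. There is a $D$-condition $X'\subseteq X$ that satisfies clauses (2) and (3) of Definition \ref{canonical} and for which either clause (1) holds or $f$ is constant on the points of $X'$.
\end{lemma}

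\begin{proof}
By Theorem \ref{repthm} there are canonical complexes $X_j\subseteq X$, lying in distinct $T_n$'s, such that $X_j$ is a copy of the sum of $j+1$ copies of $S_j$. Restrict attention to an infinite set of indices $j$ for which the element $z$ of clause (1) and the value of $c$ on each sort are the same.

If $z=0$, then $f$ is constant on the points of each $X_j$. In that case thin the set of indices again, so that these constants are all equal or all distinct. If $z\ne0$, points in different summands of one $X_j$ have different values under $f$.

We now choose indices $j_0<j_1<\cdots$ and a summand $Y_i$ of each $X_{j_i}$. Given the finite set $Z=\bigcup_{k<i}Y_k$, take $j_i>|Z|$ so large that $X_{j_i}$ is disjoint from $g[Z]\cup g^{-1}[Z]$. If $z\ne0$, at most $|Z|$ summands contain a point $p$ with $f(p)\in f[Z]$, and we let $Y_i$ be one of the others. If $z=0$, any summand will do. Then $X'=\bigcup_iY_i$ is as required.
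\end{proof}

\section{Verifications}\label{verify}

\begin{proof}[Proof of Theorem \ref{main}]
As $\M$ is countable, Lemma \ref{overspill} gives $\M$-conditions $X_0\supseteq X_1\supseteq\cdots$ such that each definable triple $(f,g,c)$ has some $X_i$ canonical for it. Let $P_i$ be the set of points of $X_i$. By clause (2), every definable set either includes or is disjoint from some $P_i$. So the formulas $v\in P_i$ generate a complete type over $\M$. Let $a$ realize this type and let $\N=\M(a)$. Thus a formula with parameters in $\M$ holds of $a$ if and only if it holds in $\M$ of all members of some $P_i$. The extension is cofinal, since every definable function is bounded on $P_0$.

For $x\in\LL$ the map $p\mapsto p(x)$ is definable on $P_0$. Let $\N_x=\M(a(x))$. We show that $x\mapsto\N_x$ is the desired isomorphism.

\emph{Order.} If $x\le y$, then $p(x)$ is a definable function of $p(y)$ on $P_0$, so $\N_x\subseteq\N_y$.

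\emph{Nonorder.} Suppose $x\not\le y$. Every $X_i$ contains a copy of $\LL\oplus_{y,y}\LL$, and hence points $p$ and $q$ with $p\equiv_yq$ and $p\not\equiv_xq$. So no definable function sends $p(y)$ to $p(x)$ for all $p\in P_i$. It follows that $a(x)\notin\N_y$.

\emph{Surjectivity.} Every $b\in\N$ is $f(a)$ for some definable $f$. By clause (1) there are $i$ and $z$ such that, on $P_i$, each of $f(p)$ and $p(z)$ is a definable function of the other. Hence $\M(b)=\N_z$. An arbitrary member of $\Lt(\N/\M)$ is a directed union of models $\M(b)$. There are only finitely many of these, so it is one of them.

\emph{Isomorphism.} Suppose $xEy$, and let $c$ be the characteristic function of a definable set. By clause (2), $c(p(x))=c(p(y))$ for all $p$ in some $P_i$. Thus $a(x)$ and $a(y)$ have the same type over $\M$, and $\N_x$ and $\N_y$ are isomorphic over $\M$.

\emph{Nonisomorphism.} Suppose $j:\N_x\to\N_y$ is an isomorphism over $\M$. Then $j(a(x))=g(a(y))$ for some definable $g$, and this element has the same type as $a(x)$. Choose $X_i$ satisfying clause (3) for $g$. The element $a(x)$ satisfies the formula saying that it is a member of $X_i$ of the sort of $x$. Therefore so does $g(a(y))$. Hence for some $p\in P_i$ the element $g(p(y))$ lies in $X_i$ and has the sort of $x$. By clause (3), $g(p(y))\le p(y)$, so $xEu$ for some $u\le y$. By symmetry $|\dn x|=|\dn y|$. So $u=y$ and $xEy$.
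\end{proof}

\begin{proof}[Proof of Theorem \ref{ultra}]
List the triples $(f,g,c)$ of Lemma \ref{blocks} in order type $\omega_1$. By Lemmas \ref{fusion} and \ref{blocks} there is a $\subseteq^*$-decreasing sequence of $D$-conditions $X^\xi$, for $\xi<\omega_1$, such that $X^\xi$ satisfies the conclusion of Lemma \ref{blocks} for the $\xi$th triple. Let $P$ be the set of points of $D$. The sets $P\cap X^\xi$ and the cofinite sets generate a filter $\U$ on $P$, which is an ultrafilter by clause (2).

Let $\pi_x(p)=p(x)$. Each $\pi_x$ is finite-to-one. By clause (1), every function on $P$ is either constant on a set in $\U$ or lies in the constellation of some $\pi_z$. In particular, $\U$ is a P-point. If $x\le y$ then $\pi_x$ factors through $\pi_y$. Every set in $\U$ contains the two points of a copy of $\LL\oplus_{y,y}\LL$, so the converse holds modulo $\U$ as well. Thus the constellations of $\U$ form a copy of $\LL$.

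If $xEy$, clause (2) shows that $\pi_x(\U)=\pi_y(\U)$. Conversely, suppose these ultrafilters on $D$ are isomorphic. Then some permutation $g$ of $D$ maps $\pi_y(\U)$ to $\pi_x(\U)$. Choose $X^\xi$ satisfying clause (3) for $g$. The elements of $X^\xi$ of the sort of $x$ form a set in $\pi_x(\U)$. So there is a point $p\in X^\xi$ such that $g(p(y))$ belongs to that set. As in the previous proof, $xEu$ for some $u\le y$, and symmetry gives $xEy$.
\end{proof}

It remains to establish the representation theorem.

\section{The representation theorem}\label{repsec}

The proof treats a whole complex as a single point of a complex over a larger lattice.

\begin{notation}
If $S$ is an $\LL$-complex with at least one point, $\hat S$ is obtained from $S$ by adding a greatest element, of a new sort, which comes last in $\lhd$.
\end{notation}

As a finite lsl with a greatest element, $\hat S$ is a lattice. By Definition \ref{complex} it is reasonable under the relation of having the same sort. We may therefore speak of $\hat S$-complexes. Deleting the points of an $\hat S$-complex leaves an $\LL$-complex, and each deleted point $v$ gives an embedding $s\mapsto v(s)$ of $S$ into it.

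\begin{theorem}\label{repthm}
For every $\LL$-complex $S$ there is an $\LL$-complex $T$ such that, for all functions $f$ and $g$ on $T$ and all $c:T\to\{0,1\}$, some copy of $S$ in $T$ is canonical for $(f,g,c)$.
\end{theorem}

\begin{proof}
We use Propositions \ref{interp} and \ref{ramsey}, which are proved below. We may assume that $S$ has a point.

First we enlarge $S$. For each point $p$ of $S$ and each $x<1$ in $\LL$, attach a new copy of $\LL$ by identifying $\dn x$ with $\dn p(x)$, and call its top $p^x$. Put $p^1=p$. Let $R$ be the resulting $\LL$-complex. Then
\begin{equation}\label{free}
p^x\equiv_xp,\qquad\text{and}\qquad p^x\wedge q^y=p(x)\wedge q(y)\ \text{ whenever }p^x\ne q^y.
\end{equation}

Let $U$ be the sum of the following finitely many $\hat R$-complexes:
\begin{itemize}
\item $\hat R\oplus_{s,t}\hat R$ for all $s,t\in R$ of the same sort, including $s=t$;
\item one complex as in Proposition \ref{interp} for each choice of $p,q,p',q'\in R$ and $x\in\LL$ satisfying its hypotheses.
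\end{itemize}
A \emph{pattern} is a triple $(\theta,C,\Gamma)$ in which $\theta$ is an equivalence relation on the points of $R$, $C\subseteq R$ and $\Gamma\subseteq R^2$. Apply Proposition \ref{ramsey} to the lattice $\hat R$ and the complex $U$, with the patterns as colors, to obtain an $\hat R$-complex $V$. Let $T$ be the $\LL$-complex left when the points of $V$ are deleted.

Now let $f$, $g$ and $c$ be given. As in Erd\H{o}s and Rado [1950], we color each point $v$ of $V$ by the pattern that these functions induce on its copy of $R$:
\begin{gather*}
p\,\theta\,q\Leftrightarrow f(v(p))=f(v(q)),\qquad s\in C\Leftrightarrow c(v(s))=1,\\
(s,t)\in\Gamma\Leftrightarrow g(v(s))=v(t).
\end{gather*}
There is a copy of $U$ in $V$ whose points all have the same pattern $(\theta,C,\Gamma)$. We identify $U$ with this copy. We claim that $v[S]$ is canonical for any point $v$ of $U$.

For clause (2), let $s,t\in R$ have the same sort. There are points $v_0,v_1$ of $U$ with $v_0(s)=v_1(t)$. Hence $s\in C\Leftrightarrow t\in C$.

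For clause (3), let $(s,t)\in\Gamma$. There are points $v_0,v_1$ of $U$ with $v_0\wedge v_1=v_0(s)=v_1(s)$. Applying $g$ to this element gives $v_0(t)=v_1(t)$. So $v_0(t)\le v_0\wedge v_1=v_0(s)$, and $t\le s$.

For clause (1), we consider the set of elements modulo which $f$ does not split:
\[
Sp=\{x\in\LL\mid p'\equiv_xq'\Rightarrow p'\,\theta\,q'\text{ for all points }p',q'\text{ of }R\}.
\]
Clearly $1\in Sp$. The interpolants give the following homogeneity property for points $p,q$ of $R$:
\begin{equation}\label{homog}
\text{if }p\,\theta\,q\text{ and }p\wedge q=q(x),\text{ then }x\in Sp.
\end{equation}
This is trivial when $p=q$. Otherwise, let $p'\equiv_xq'$ be distinct points of $R$, and take $v_0,\ldots,v_n$ in $U$ as in Proposition \ref{interp}. For every $i$ we have $f(v_i(p))=f(v_i(q))$. Hence $f$ is constant along the sequence
\[
v_0(p')=v_1(q),\quad v_1(p)=v_2(p),\quad v_2(q)=v_3(q),\quad\ldots,\quad v_n(q)=v_0(q').
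\]
Since $v_0$ also has the pattern $\theta$, we obtain $p'\,\theta\,q'$. This proves (\ref{homog}).

Next, $Sp$ is closed under meet. Let $x\ne y$ be in $Sp$ and let $p$ be a point of $S$. By (\ref{free}), $p^x\,\theta\,p\,\theta\,p^y$ and $p^x\wedge p^y=p(x\wedge y)=p^y(x\wedge y)$. So $x\wedge y\in Sp$ by (\ref{homog}). Let $z$ be the least element of $Sp$.

By the definition of $Sp$, $p\equiv_zq$ implies $p\,\theta\,q$. For the converse, let $p\,\theta\,q$ be distinct points of $S$. Then $p^z\,\theta\,q^z$, and by (\ref{free})
\[
p^z\wedge q^z=p(z)\wedge q(z)=q^z(x)\quad\text{for some }x\le z.
\]
By (\ref{homog}), $x\in Sp$, so $x=z$. Thus $q(z)\le p(z)$. These two elements have the same sort and so are equal.
\end{proof}

To construct the interpolants we must also order them. We use a familiar fact about Mostowski's ordered permutation model (see Jech [1973, \S4.5]). For finite $A\subseteq\mathbb{Q}$, let $G_A$ be the group of order automorphisms of $\mathbb{Q}$ that fix $A$ pointwise.

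\begin{lemma}\label{mostowski}
For finite $A,B\subseteq\mathbb{Q}$, the group $G_{A\cap B}$ is generated by $G_A\cup G_B$.
\end{lemma}

\begin{proof}
By induction on $|A-B|$, it suffices to show that $G_A\cup G_B$ generates every $g\in G_{A-\{a\}}$ when $a\in A-B$. We may assume $g(a)\ne a$. Choose $h\in G_{(A\cup B)-\{a\}}$ that moves $a$ in the same direction as $g$ does. Then $h(a)$ and $g(a)$ lie in the same open interval determined by $A$, so $kh(a)=g(a)$ for some $k\in G_A$. Now $g^{-1}kh\in G_A$ and $h\in G_B$.
\end{proof}

The next proposition is our version of the homogeneity interpolants. Cycles of this kind also appear in Pudl\'ak [1976].

\begin{proposition}[Interpolants]\label{interp}
Let $p\ne q$ and $p'\ne q'$ be points of an $\LL$-complex $R$, and suppose that $p\wedge q=q(x)$ and $p'\equiv_xq'$. Then there is an $\hat R$-complex with points $v_0,\ldots,v_n$, where $n\ge4$ is even, such that
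\begin{enumerate}
\item $v_1(q)=v_0(p')$ and $v_n(q)=v_0(q')$;
\item $v_i(p)=v_{i+1}(p)$ for odd $i<n$;
\item $v_i(q)=v_{i+1}(q)$ for even $i$ with $0<i<n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $e=p\wedge q$. Define $\alpha:\dn q\to\dn p'$ and $\beta:\dn q\to\dn q'$ by $\alpha(q(u))=p'(u)$ and $\beta(q(u))=q'(u)$. These maps agree on $\dn e$ and send it onto $\dn p'(x)$.

We begin with the ordering, which determines $n$. Regard $(\hat R,\lhd)$ as a subset of $\mathbb{Q}$, and extend $\alpha$ and $\beta$ to automorphisms $h$ and $h'$ of $\mathbb{Q}$. Then $h^{-1}h'$ fixes $\dn e=\dn p\cap\dn q$ pointwise. By Lemma \ref{mostowski}, inserting identity maps if necessary, we can write $h^{-1}h'=g_1\cdots g_{n-1}$ with $n\ge4$ even, $g_i\in G_{\dn p}$ for odd $i$ and $g_i\in G_{\dn q}$ for even $i$. Let $h_0$ be the identity and let $h_i=hg_1\cdots g_{i-1}$ for $1\le i\le n$. Thus $h_1=h$ and $h_n=h'$.

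Take copies $R_i=\{i\}\times\hat R$ for $i\le n$, and make the following identifications:
\begin{align*}
(1,s)&\sim(0,\alpha(s))\ \text{ and }\ (n,s)\sim(0,\beta(s))&&\text{for }s\le q,\\
(i,s)&\sim(i+1,s)&&\text{for }s\le p\text{ and odd }i<n,\\
(i,s)&\sim(i+1,s)&&\text{for }s\le q\text{ and even }i\text{ with }0<i<n.
\end{align*}
The map $\varphi(i,s)=h_i(s)$ respects these identifications and is increasing on each $R_i$. In particular, no two elements of the same $R_i$ are identified. Each identification is an isomorphism between principal ideals. So the quotient is a partial order in which every $R_i$ is a downward closed copy of $\hat R$.

It remains to compute the overlaps. For $s\le e$, the elements $(1,s),\ldots,(n,s)$ and $(0,\alpha(s))$ form one class. If $i\ge1$ and $s\not\le e$, then $s$ is below at most one of $p$ and $q$, so $(i,s)$ takes part in at most one of the listed identifications. The other nontrivial classes are therefore of two kinds. There are pairs $\{(i,s),(i+1,s)\}$ with $1\le i<n$. There are also classes consisting of an element $(0,t)$ together with $(1,\alpha^{-1}(t))$ if $t\le p'$ and $(n,\beta^{-1}(t))$ if $t\le q'$.

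Consequently, copies that are adjacent in the cycle $R_0,R_1,\ldots,R_n,R_0$ meet in the principal ideal along which they were joined. The copies $R_1$ and $R_n$ meet in $\dn(0,p'\wedge q')$. Any other two meet in $\dn(1,e)$. By Lemma \ref{glue} the quotient is an $\hat R$-complex. Let $v_i$ be the top of $R_i$.
\end{proof}

We turn to the Ramsey theorem for points. In the rest of this section $\LL$ is an arbitrary finite reasonable lattice, so the results apply to $\hat R$. We may assume $0\ne1$. The proof starts with complexes in which no two elements of $\LL$ are confused. These are essentially the uppersemilattice representations of Shore and Kjos-Hanssen [2010].

\begin{definition}
A \emph{partite complex} is a finite lsl $X$ with a map $r:X\to\LL$ that sends each $\dn s$ isomorphically onto $\dn r(s)$. We call $r(s)$ the \emph{role} of $s$. For $x\le r(s)$ we write $s(x)$ for the element below $s$ with role $x$.

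A family $\HH$ of role preserving embeddings of a partite $X$ into a partite $Y$ is \emph{$k$-Ramsey} if every $k$-coloring of the points of $Y$ is constant on the points of $\eta[X]$ for some $\eta\in\HH$.
\end{definition}

A partite complex is an $\LL$-complex. Give $s$ the sort of $r(s)$ and order the elements by their roles, breaking ties arbitrarily. The points are the elements of role $1$.

For partite $X$ and $N\ge1$, let $X^N$ consist of the $N$-tuples whose entries all have the same role, ordered coordinatewise. The common lower bounds of $\bar s$ and $\bar t$ are the tuples $\bar s(x)$ with $x\le\bigwedge_ir(s_i\wedge t_i)$. So $X^N$ is a partite complex. Choose a nonempty set $I$ of coordinates and, for each $i\notin I$, a point $q_i$ of $X$. The associated \emph{line} is the embedding $\lambda:X\to X^N$ given by
\[
\lambda(s)_i=s\ \text{ for }i\in I,\qquad\lambda(s)_i=q_i(r(s))\ \text{ for }i\notin I.
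\]
The points of $X^N$ are the words of length $N$ over the points of $X$. So if $X$ has a point, the theorem of Hales and Jewett [1963] says that the family of lines is $k$-Ramsey for some $N$.

Both remaining proofs use the same operation. Suppose $F$ is a partite subcomplex of a complex $P$ and $\HH$ is a family of role preserving embeddings of $F$ into $Y$. The partial order $P*\HH$ consists of $Y$ and of a copy $P_\eta$ of $P$ for each $\eta\in\HH$. In $P_\eta$ the set $F$ is identified with $\eta[F]$ by $\eta$, and no other identifications are made. Both $Y$ and the $P_\eta$ are downward closed. If $\HH$ is $k$-Ramsey, every $k$-coloring of the points of $P*\HH$ is constant on the points of $F$ in some $P_\eta$.

In general $P*\HH$ is not an lsl, because the ranges of two lines can have a large intersection. We first remove this defect by an additional partite construction. The device is borrowed from the clean partite lemma for Steiner systems of Bhat, Ne\v{s}et\v{r}il, R\"odl and Reiher [2018].

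\begin{proposition}\label{clean}
For every partite complex $X$ with a point and every $k$, there is a $k$-Ramsey family $\HH$ of embeddings of $X$ into a partite complex $Y$ such that $Y$ is the union of their ranges, and the ranges of any two distinct members of $\HH$ meet in a principal ideal.
\end{proposition}

\begin{proof}
Choose $B=X^N$ so that the lines are $k$-Ramsey. We first note that, for every line $\lambda$ and every point $\rho$ of $B$,
\begin{equation}\label{trace}
\lambda[X]\cap\dn\rho\ \text{ is a principal ideal.}
\end{equation}
Indeed, fix $i$ in the set $I$ associated with $\lambda$. If $\lambda(s)\le\rho$ then $s\le\rho_i$. So the intersection is $\dn(\lambda(\rho_i)\wedge\rho)$.

By a \emph{picture} we mean a partite complex $P$ with an order and role preserving map $\pi:P\to B$ and a family of \emph{marked} embeddings $X\to P$, subject to two requirements. The composition of $\pi$ with each marked embedding is a line, and the ranges of distinct marked embeddings meet in a principal ideal. The first picture $P^0$ is the sum of one marked copy of $X$ for each line, with $\pi$ given on that copy by the line.

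List the points of $B$ as $\rho^1,\ldots,\rho^m$. Suppose we have $P=P^{j-1}$, and let $\rho=\rho^j$. The set $F=\pi^{-1}[\dn\rho]$ is a partite subcomplex of $P$. It has a point, as $\rho$ is in the range of some line. Let $\HH_j$ be the family of lines of a power $Z$ of $F$, chosen so that $\HH_j$ is $k$-Ramsey, and let $P^j=P*\HH_j$. Define $\pi$ on each $P_\eta$ as on $P$, and on $Z$ by $\pi(s)=\rho(r(s))$. These definitions agree on overlaps. Mark the embeddings that are marked in some $P_\eta$.

We check that $P^j$ is a picture. For $s\in P$ we have $\dn s\cap F=\dn s(x)$, where $x=r(\pi(s)\wedge\rho)$. Hence $\dn s\cap Z$ is principal for every $s\in P^j$. Two elements that lie in no common $P_\eta$ have all their common lower bounds in the lsl $Z$, and therefore have a meet. So $P^j$ is a partite complex.

Two marked copies in the same $P_\eta$ meet in a principal ideal by induction. If they come from different $P_\eta$'s, their intersection lies in $Z$, and so in $\pi^{-1}[\dn\rho]$. By (\ref{trace}), each of the two copies meets $\pi^{-1}[\dn\rho]$ in a principal ideal. Their intersection is thus the intersection of two principal ideals of the lsl $P^j$, and is principal.

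Now color the points of $P^m$ with $k$ colors. There is a copy of $P^{m-1}$ in which all points over $\rho^m$ have the same color. Within it there is a copy of $P^{m-2}$ in which the same is true for $\rho^{m-1}$, and so on. Each step respects $\pi$ and the marked embeddings. We arrive at a copy of $P^0$ in which the color of a point depends only on its image under $\pi$. This induces a coloring of the points of $B$. Some line is monochromatic, and so is the corresponding marked copy of $X$. Finally, let $\HH$ be the family of marked embeddings of $P^m$ and let $Y$ be the union of their ranges.
\end{proof}

\begin{proposition}\label{ramsey}
For every $\LL$-complex $U$ and every $k$ there is an $\LL$-complex $V$ such that every $k$-coloring of the points of $V$ is constant on the points of some copy of $U$.
\end{proposition}

\begin{proof}
We may assume that $U$ has a point. By Ramsey's theorem, choose $n$ so that every $k$-coloring of the $(|\LL|-1)$-element subsets of $\{1,\ldots,n\}$ has a homogeneous set of size $|U|-1$.

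This time a picture is an $\LL$-complex $P$ with a map $\pi:P\to\{0,\ldots,n\}$ that sends the least element to $0$ and is strictly $\lhd$-increasing on each principal ideal. The \emph{position} of a point $p$ is the set $\pi[\dn p]-\{0\}$. Let $P^0$ be the sum of copies $U_H$ of $U$, one for each $H\subseteq\{1,\ldots,n\}$ of size $|U|-1$. On $U_H$ let $\pi$ be the increasing bijection onto $H\cup\{0\}$.

List the positions of the points of $P^0$ as $\rho^1,\ldots,\rho^m$. Given $P=P^{j-1}$, let $F$ be the union of the ideals $\dn p$ for the points $p$ of position $\rho^j$. For such $p$, the number $\pi(p(x))$ depends only on $x$, and it determines $x$. Hence $r(p(x))=x$ is well defined and makes $F$ a partite complex, on which $\pi$ is a function of the role.

Take a family $\HH$ for $F$ as in Proposition \ref{clean}, and let $P^j=P*\HH$. This is the union of the copies $P_\eta$, any two of which meet in a principal ideal. The maps $\pi$ on these copies agree on overlaps, because the members of $\HH$ preserve roles. By Lemma \ref{glue}, with $\varphi=\pi$, $P^j$ is a picture.

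Let $V=P^m$ and color its points with $k$ colors. Descending through the pictures as in the previous proof, we find a copy of $P^0$ in which the color of a point depends only on its position. Color the remaining $(|\LL|-1)$-element sets arbitrarily and let $H$ be homogeneous. Then all points of the corresponding copy of $U_H$ have the same color.
\end{proof}

This completes the proof of Theorem \ref{repthm}, and with it the proofs of Theorems \ref{main} and \ref{ultra}.

\section{Infinite lattices and other questions}\label{quest}

The most immediate problem is to remove the assumption of finiteness.

\begin{question}
Which equivalenced lattices are isomorphic to $\Lt^+(\N)$ for a countable model $\N$ of PA?
\end{question}

Our argument does not answer this. An isomorphism between two principal ideals may have infinite orbits, and then the lattice cannot be exhausted by finite pieces closed under its isomorphisms. Moreover, the use of Ramsey's theorem in Proposition \ref{ramsey} depends on each point having only finitely many elements below it.

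The extensions in Theorem \ref{main} are cofinal. For end extensions there are obstructions even at the level of the lattice. For example, Wilkie [1977] showed that the hexagon cannot be realized in this way.

\begin{question}
Suppose that a finite lattice $\LL$ is isomorphic to $\Lt(\N/\M)$ for some end extension $\N$ of a countable model $\M$. Is every reasonable equivalence relation on $\LL$ realized by an end extension of $\M$?
\end{question}

Finally, the least element in Corollary \ref{rk} is forced by the restriction to P-points.

\begin{question}
Assuming CH, which finite partial orders without a least element are isomorphic to initial segments of the Rudin--Keisler order?
\end{question}

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Abdul-Quader, A. and Kossak, R. [2024], The lattice problem for models of PA, arXiv:2406.06338.

Bhat, V., Ne\v{s}et\v{r}il, J., R\"odl, V. and Reiher, C. [2018], A Ramsey class for Steiner systems, \emph{J. Combin. Theory Ser. A} \textbf{154}.

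Blass, A. [1972], The intersection of nonstandard models of arithmetic, \emph{J. Symbolic Logic} \textbf{37}.

Blass, A. [1981], Some initial segments of the Rudin--Keisler ordering, \emph{J. Symbolic Logic} \textbf{46}.

Dobrinen, N., Mijares, J. G. and Trujillo, T. [2017], Topological Ramsey spaces from Fra\"{\i}ss\'e classes, Ramsey-classification theorems, and initial structures in the Tukey types of p-points, \emph{Arch. Math. Logic} \textbf{56}.

Ehrenfeucht, A. [1973], Discernible elements in models for Peano arithmetic, \emph{J. Symbolic Logic} \textbf{38}.

Erd\H{o}s, P. and Rado, R. [1950], A combinatorial theorem, \emph{J. London Math. Soc.} \textbf{25}.

Gaifman, H. [1976], Models and types of Peano's arithmetic, \emph{Ann. Math. Logic} \textbf{9}.

Hales, A. W. and Jewett, R. I. [1963], Regularity and positional games, \emph{Trans. Amer. Math. Soc.} \textbf{106}.

Jech, T. [1973], \emph{The Axiom of Choice}, North-Holland.

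Laflamme, C. [1989], Forcing with filters and complete combinatorics, \emph{Ann. Pure Appl. Logic} \textbf{42}.

Lerman, M. [1971], Initial segments of the degrees of unsolvability, \emph{Ann. of Math.} \textbf{93}.

Mills, G. [1979], Substructure lattices of models of arithmetic, \emph{Ann. Math. Logic} \textbf{16}.

Ne\v{s}et\v{r}il, J. and R\"odl, V. [1987], Strong Ramsey theorems for Steiner systems, \emph{Trans. Amer. Math. Soc.} \textbf{303}.

OpenAI [2026], A negative solution to the finite lattice representation problem, preprint, github.com/openai/math.

Paris, J. B. [1972], On models of arithmetic, in \emph{Conference in Mathematical Logic, London '70}, Lecture Notes in Math. \textbf{255}, Springer.

Paris, J. B. [1977], Models of arithmetic and the 1-3-1 lattice, \emph{Fund. Math.} \textbf{95}.

Pudl\'ak, P. [1976], A new proof of the congruence lattice representation theorem, \emph{Algebra Universalis} \textbf{6}.

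Schmerl, J. H. [1986], Substructure lattices of models of Peano arithmetic, in \emph{Logic Colloquium '84}, North-Holland.

Schmerl, J. H. [1993], Finite substructure lattices of models of Peano arithmetic, \emph{Proc. Amer. Math. Soc.} \textbf{117}.

Schmerl, J. H. [2008], Nondiversity in substructures, \emph{J. Symbolic Logic} \textbf{73}, 193--211.

Schmerl, J. H. [2010], Infinite substructure lattices of models of Peano arithmetic, \emph{J. Symbolic Logic} \textbf{75}.

Shore, R. A. and Kjos-Hanssen, B. [2010], Lattice initial segments of the hyperdegrees, \emph{J. Symbolic Logic} \textbf{75}; arXiv:1408.3147.

Wilkie, A. J. [1977], On models of arithmetic having non-modular substructure lattices, \emph{Fund. Math.} \textbf{95}.

\endgroup
\end{document}
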